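# The optimal range of Gaussian tail approximation for Markov chain averages and the Euler–Maruyama scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far into the tails a confidence bound computed from Markov chain output can behave like the ideal Gaussian one. For bounded observables of geometrically ergodic chains and a run of length $N$, this is possible at $x_N$ standard deviations if and only if $x_N=o(\sqrt N/\log N)$. A block empirical likelihood statistic attains this range, whereas the classical self-normalized range is $o(N^{1/6})$. The same method gives the Euler–Maruyama statistic of Lu, Tan and Xu a relative error $O((1+x)\sqrt\eta)$ for $x\le c\eta^{-1/2}$. Both this rate and the resulting range $o(\eta^{-1/2})$ are optimal.

## 1. The problem and the results

Write $\bar\Phi=1-\Phi$ for the standard normal tail. When estimating a stationary mean by simulation, one wants a statistic whose tail is $(1+o(1))\bar\Phi(x)$ for $x$ as large as possible. Such a statistic gives confidence bounds whose very small error probabilities are correct.

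### Previous results

The following are the best results I know. The literature is quoted from memory.

* For Student's statistic of $N$ independent observations, the range is $x=o(N^{1/6})$ (Shao; Jing, Shao and Wang [1]). Skewness prevents any improvement.
* For geometrically mixing sequences, block self-normalized sums were treated by Chen, Shao, Wu and Xu [2]. Gao, Shao and Shi [3] reached the range $o(N^{1/6})$. I know of no statistic computable from general Markov chain output for which a larger range has been proved.
* For the Euler–Maruyama scheme with step $\eta$ and $\eta^{-2}$ steps, Lu, Tan and Xu [4] obtained the range $o(\eta^{-1/6})$. Fan, Hu and Xu [5] improved it to $o(\eta^{-1/4})$, with a Berry–Esseen bound of order $(\eta|\log\eta|)^{1/2}$.

The statistic in [4,5] contains the solution of a Poisson equation, which already determines the unknown mean. It therefore cannot be computed in practice. We answer two questions: what is the true range for that statistic, and what is the best range attainable from the output alone?

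### A computable statistic

A Markov chain $(X_i)$ with kernel $P$ and initial law $\nu$ is called *$(A,\rho)$-ergodic*, for $A\ge1$ and $0<\rho<1$, if it has an invariant law $\pi$ and a finite measurable function $w\ge1$ such that
$$\nu w\le A,\qquad \pi w\le A,\qquad |P^k\phi-\pi\phi|\le A\rho^k w\quad\text{for all }|\phi|\le w,\ k\ge0 .$$
This is geometric ergodicity with named constants. Let $\mathcal C(A,\rho)$ be the class of such chains, each with an observable $f$ satisfying $|f|\le1$ and
$$v:=\lim_{N\to\infty} N^{-1}\operatorname{Var}\sum_{i=1}^N f(X_i)\ge 1/A .$$
No reversibility, smoothness or non-lattice condition is imposed.

We observe $f(X_1),\dots,f(X_N)$. Choose a block length $\ell$ and a gap $q$, and put
$$n=\Big\lfloor \frac N{\ell+q}\Big\rfloor,\qquad M_j=\frac1\ell\sum_{i=1}^{\ell}f\big(X_{(j-1)(\ell+q)+q+i}\big),\qquad \bar M=\frac1n\sum_{j=1}^nM_j .$$
With $\log y=-\infty$ for $y\le0$, the signed root of the empirical likelihood ratio of these block means is
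$$R(\mu)=\operatorname{sign}(\bar M-\mu)\Big(2\sup_{t\in\mathbb R}\sum_{j=1}^n\log\big(1+t(M_j-\mu)\big)\Big)^{1/2}\in[-\infty,\infty].$$
Computing it is a one-dimensional concave maximization.

**Theorem 1.** There are $c,C>0$, depending only on $A,\rho$, such that the following holds throughout $\mathcal C(A,\rho)$. Suppose $N\ge2$, $C\log N\le q\le\ell$, $x\ge0$ and $1+x\le c\sqrt N/\ell$. Then
$$\left|\frac{\mathbb P(\pm R(\pi f)>x)}{\bar\Phi(x)}-1\right|\le C(1+x)\sqrt{\frac\ell N}. \tag{1}$$
More generally, if $u=\sqrt{n\ell/v}\,(\pi f-\mu)$ satisfies $|u|\le c$ and $|u|x\le A$, then
$$\frac{\mathbb P(R(\mu)>x)}{\bar\Phi(x)}=e^{ux}\Big[1+O\Big(\frac{1+x}{\sqrt n}+|u|+\frac{|u|x}{\ell}\Big)\Big]. \tag{2}$$

### The exact threshold for all procedures

Let $x_N\to\infty$. Let $\hat\mu_N$ be a lower confidence bound, meaning any measurable, possibly randomized, function of the observations. Call the sequence *tail-exact at $x_N$* if, for all $A,\rho$ and all $t\in\mathbb R$,
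$$\frac{1}{\bar\Phi(x_N)}\,\mathbb P\Big(\hat\mu_N>\pi f-\frac{t}{x_N}\sqrt{\frac vN}\Big)\longrightarrow e^t\qquad\text{uniformly over }\mathcal C(A,\rho). \tag{3}$$
This is how the textbook bound, the sample mean minus $x_N\sqrt{v/N}$, behaves for independent Gaussian data of known variance. The case $t=0$ says that the error probability is correct. The other values of $t$ exclude procedures that obtain the correct level by tossing a coin.

**Theorem 2.** A tail-exact sequence exists if and only if $x_N=o(\sqrt N/\log N)$.

### The Euler–Maruyama scheme

Consider $d\mathsf X_t=g(\mathsf X_t)\,dt+\sigma\,dB_t$ on $\mathbb R^d$, with generator $\mathcal A$ and invariant law $\pi$. Its Euler–Maruyama scheme is
$$\theta_{k+1}=\theta_k+\eta g(\theta_k)+\sqrt\eta\,\sigma\xi_{k+1},$$
where the $\xi_k$ are independent standard normal vectors. We assume:

* $\sigma$ is a constant invertible matrix;
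* $\nabla g$ is bounded and Lipschitz;
* $\langle g(y)-g(y'),y-y'\rangle\le-K_1|y-y'|^2+K_2$, with $K_1>0$;
* $h$ is nonconstant, and $\nabla h$ is bounded and Lipschitz;
* $\theta_0$ is a fixed point, or has the invariant law $\pi_\eta$ of the scheme.

These assumptions cover those of [4]. Let $\varphi$ be the Lipschitz solution of $\mathcal A\varphi=h-\pi h$ constructed in Lemma 7. For a run of $m$ steps put
$$\zeta=-\sigma^{\mathsf T}\nabla\varphi,\qquad v=\pi(|\zeta|^2),\qquad T=m\eta,\qquad W(\mu)=\frac{\eta\sum_{k<m}(h(\theta_k)-\mu)}{\big(\eta\sum_{k<m}|\zeta(\theta_k)|^2\big)^{1/2}} .$$
If the denominator vanishes, $W$ is $+\infty$, $0$ or $-\infty$ according to the sign of the numerator. For $m=\eta^{-2}$, $W(\pi h)$ is the statistic of [4].

**Theorem 3.** There are $\eta_0,c,C>0$, depending only on $g,\sigma,h$ and the starting point, such that the following holds for $\eta\le\eta_0$ and $x\ge0$.

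**(a)** We have $|\pi_\eta h-\pi h|\le C\eta$. Put
$$u=\sqrt{T/v}\,(\pi_\eta h-\mu),\qquad \varepsilon=\frac{1+x}{\sqrt T}+\eta(1+x)^2+|u| .$$
If $\varepsilon\le c$ and $|u|x\le1$, then
$$\mathbb P(W(\mu)>x)=\bar\Phi(x)\,e^{ux}\,(1+O(\varepsilon)). \tag{4}$$
In particular, for $m=\eta^{-2}$,
$$\frac{\mathbb P(\pm W(\pi h)>x)}{\bar\Phi(x)}=1+O\big((1+x)\sqrt\eta\big),\qquad 0\le x\le c\eta^{-1/2}, \tag{5}$$
and $\sup_{y}|\mathbb P(W(\pi h)\le y)-\Phi(y)|\le C\sqrt\eta$.

**(b)** The range $o(\eta^{-1/2})$ and both of these rates are optimal. There is a model satisfying all assumptions of [4], with constants $a_0,c_0,x_0>0$, such that for $m=\eta^{-2}$ large,
$$\mathbb P(W(\pi h)>x)/\bar\Phi(x)\ge1+c_0x\sqrt\eta\qquad (x_0\le x\le a_0\eta^{-1/2}).$$

**(c)** Suppose also $|h|\le1$. Let $p=\lceil1/\eta\rceil$ and $N=\lfloor m/p\rfloor-1$. Compute $R$ from the observations $p^{-1}\sum_{k=ip}^{(i+1)p-1}h(\theta_k)$, $1\le i\le N$. If $C\log N\le q\le\ell$ and $1+x\le c\min\{\sqrt T/\ell,\ 1/(\eta\sqrt T)\}$, then
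$$\frac{\mathbb P(\pm R(\pi h)>x)}{\bar\Phi(x)}=1+O\Big((1+x)\big(\sqrt{\ell/T}+\eta\sqrt T\big)\Big).$$

Thus, for $m=\eta^{-2}$, a computable statistic attains any range $o(\eta^{-1/2}/|\log\eta|)$. Theorem 2 concerns all geometrically ergodic chains. I do not claim that its logarithm is necessary within the smaller family of Euler–Maruyama chains.

### Method and credit

Both $R$ and $W$ have positive part $\sqrt{2\sup_{\lambda\ge0} L(\lambda)}$, where $L$ is concave and $\mathbb Ee^{L(\lambda)}\approx1$. Proposition 4 shows that this structure removes the whole Cramér series.

The accuracy of signed likelihood roots is classical in parametric statistics (Barndorff-Nielsen [6]). Mykland [7] related it to Bartlett identities and to the martingale form of empirical likelihood. Empirical likelihood is due to Owen [8], and its block version to Kitamura [9]. Section 3 is Nagaev's spectral method (see [10]) with constants tracked. The lower bound uses a rare contamination, in the spirit of Bahadur and Savage.

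The main new technical ingredient is the pathwise inclusion (8). It reduces the problem to one-dimensional Berry–Esseen bounds, so no densities or Edgeworth expansions are needed. No estimate from [4,5] is used.

## 2. A general tail theorem

**Proposition 4.** Fix $A\ge1$. Let $n\ge1$, $0<\lambda_0\le1$, $\beta\ge1$, $\gamma\in\mathbb R$, and let $s>0$ satisfy $n/A\le s^2\le An$. Let $L:[0,\infty)\to[-\infty,\infty)$ be a random concave function with $L(0)=0$ that is $C^2$ on $[0,2\lambda_0]$. Put
$$V(\lambda)=L(\lambda)-\lambda L'(\lambda),\qquad Z_\lambda=\Big(\frac{L(\lambda)}\lambda,\frac{V(\lambda)}{\lambda^2}\Big),\qquad k(\lambda)=\log\mathbb Ee^{L(\lambda)} .$$
Assume the following.

**(H1)** For some random variable $J\ge0$, we have $J\le-L''\le2J$ on $[0,2\lambda_0]$.

**(H2)** For $0<\lambda\le\lambda_0$, we have $\mathbb Ee^{z\cdot Z_\lambda}=e^{K_\lambda(z)}$ on $\{z\in\mathbb C^2:|z|<1/A\}$, where $K_\lambda$ is holomorphic, $K_\lambda(0)=0$ and $|K_\lambda|\le An$. Moreover,
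$$\operatorname{Var}Z^{(1)}_\lambda\ge n/A,\qquad |\mathbb EZ_\lambda^{(2)}-s^2/2|\le An\lambda .$$

**(H3)** $|k(\lambda)-\gamma\lambda|\le\beta\lambda$ on $[0,2\lambda_0]$.

Then there is $c=c(A)>0$ such that, if
$$0\le x\le c\lambda_0\sqrt n\qquad\text{and}\qquad \epsilon:=\frac{(1+x)\beta+|\gamma|}{\sqrt n}+\frac{|\gamma|x^2}n\le c,$$
we have
$$\mathbb P\big(\sup L>x^2/2\big)=\bar\Phi(x)\,e^{\gamma x/s}\,(1+O(\epsilon)).$$
The implied constant depends only on $A$.

**Proof.** All constants depend only on $A$. The hypotheses persist when $\lambda_0$ is multiplied by a small constant, so we may assume that $\lambda_0$ is as small as needed. We take $x>0$, since the case $x=0$ follows by a monotone limit. Write $a=x^2/2$.

*Step 0: tilted laws.* By Cauchy's estimates, the derivatives of $K_\lambda$ of order at most three are $O(n)$ on $|z|\le1/(2A)$. So there is $r_1\in(0,1/(4A))$ such that $\partial_1^2K_\lambda(y)\asymp n$ for real $|y|\le r_1$. For such $y$, let $Q_y$ have density $e^{y\cdot Z_\lambda-K_\lambda(y)}$.

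Under $Q_y$, the standardized version of $Z_\lambda^{(1)}$ has characteristic function $\exp(-t^2/2+O(|t|^3/\sqrt n))$ for $|t|\le c\sqrt n$. By Esseen's smoothing inequality, its distribution function is uniformly within $C/\sqrt n$ of $\Phi$. In particular,
$$Q_y(Z^{(1)}_\lambda\in I)\le C(1+|I|)/\sqrt n\qquad\text{for every interval }I. \tag{6}$$
Take $\lambda_0\le r_1/2$, and write $Q=Q_{(\lambda,0)}$. Its density is $e^{L(\lambda)-k(\lambda)}$.

*Step 1: choice of $\lambda$.* We have
$$\mathbb E_QV(\lambda)=\lambda^2\partial_2K_\lambda(\lambda,0)=\lambda^2\big(s^2/2+O(n\lambda)\big).$$
This is continuous in $\lambda$, because $e^{L(\lambda)}$ and $V(\lambda)e^{L(\lambda)}$ are pathwise continuous and, by (H2), bounded in $L^2$. Hence we can fix $\lambda\in(0,\lambda_0]$ with
$$\mathbb E_QV(\lambda)=a,\qquad \lambda=\frac xs\big(1+O(x/\sqrt n)\big)\asymp\frac x{\sqrt n}. \tag{7}$$
Put $U=L(\lambda)-a$, $V_0=V(\lambda)$, $\Delta=V_0-a$ and $k=k(\lambda)$.

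*Step 2: a pathwise inclusion.* We claim that
$$\{U>0\}\subset\{\sup L>a\}\subset\{U>-2\Delta^2/a\}. \tag{8}$$
The first inclusion is clear. For the second, let $H(t)=(L(t\lambda)-a)/t$, so that $H(1)=U$. It suffices to show that $H(t)\le U+2\Delta^2/a$ for all $t>0$.

Since $V'(y)=-yL''(y)$, (H1) gives
$$Jy^2/2\le V(y)\le Jy^2\le yV'(y).$$
So $V(y)/y$ is nondecreasing on $(0,2\lambda]$. For $t\le2$ we have $H'(t)=(a-V(t\lambda))/t^2$. Therefore, on either side of $t=1$,
$$H(t)-U\le\int_1^t\frac{a-yV_0}{y^2}\,dy\le a-V_0+V_0\log\frac{V_0}a\le\frac{\Delta^2}a .$$
The middle inequality maximizes over $t>0$, with $0\log0=0$. The last one uses $\log y\le y-1$.

For $t>2$ and $y\in\{1,2\}$, the tangent to $L$ at $y\lambda$ gives
$$H(t)-H(y)\le\big(a-V(y\lambda)\big)(1/y-1/t).$$
If $V_0\ge a/2$, then $V(2\lambda)\ge a$, so $H(t)\le H(2)$. If $V_0<a/2$, take $y=1$ to get $H(t)-U\le|\Delta|\le2\Delta^2/a$. This proves (8).

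*Step 3: the main term.* Let $\tau^2=\operatorname{Var}_QU$, so that $\tau\asymp x$. Put $b=\mathbb E_QU/\tau$ and $\psi(y)=e^{y^2/2}\bar\Phi(y)$. The function $e^{-y}1_{y>0}$ has total variation $2$. Step 0 and a Gaussian integral therefore give
$$\mathbb P(U>0)=e^{k-a}\,\mathbb E_Q[e^{-U};U>0]=e^{k-a}\big\{e^{-b^2/2}\psi(\tau-b)+O(n^{-1/2})\big\}. \tag{9}$$

We first bound $b$. By (7), $\mathbb E_QU=\lambda\mathbb E_QL'(\lambda)$ and $\mathbb E_QJ\le2a/\lambda^2\le Cn$. For $|t|\le\lambda$, (H3), Jensen's inequality and (H1) give
$$\gamma t+3\beta\lambda\ \ge\ k(\lambda+t)-k(\lambda)\ \ge\ t\,\mathbb E_QL'(\lambda)-Cnt^2 .$$
Taking $t=\pm\min(\lambda,\sqrt{\beta\lambda/n})$ yields $|\mathbb E_QL'(\lambda)-\gamma|\le C(\beta+\sqrt{n\beta\lambda})$. Put $\delta=(\beta+|\gamma|)/\sqrt n\le\epsilon$. Then
$$b^2\le C(\delta^2+\beta\lambda)\le C\min(\epsilon,\ \delta^2+\delta x),\qquad |k|\le C\delta x. \tag{10}$$

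Next, expand $K_\lambda(\cdot,0)$ around $\lambda$ and evaluate at $0$:
$$0=k-(a+b\tau)+\tau^2/2+O(n\lambda^3).$$
Consequently
$$(\tau-b)^2=x^2-2k+b^2+O(x^3/\sqrt n)=x^2+O(\delta x+\delta^2+x^3/\sqrt n).$$
If $x\ge C_0\delta$ with $C_0$ large, then $\tau-b\ge0$ by (10), so $|\tau-b-x|\le|(\tau-b)^2-x^2|/x$. If $x<C_0\delta$, then $x$, $\tau$ and $b$ are all $O(\delta)$. In both cases
$$|\tau-b-x|\le C(\delta+x^2/\sqrt n)\le C(1+x)\epsilon .$$

The standard Mills ratio bounds give $\psi(y)\asymp(1+|y|)^{-1}$ and $|(\log\psi)'(y)|\le C/(1+|y|)$ for $y\ge-1$. Hence $\psi(\tau-b)=\psi(x)(1+O(\epsilon))$ and $n^{-1/2}\le C\epsilon\psi(x)$. So (9) becomes
$$\mathbb P(U>0)=e^k\,\bar\Phi(x)(1+O(\epsilon)). \tag{11}$$

*Step 4: the gap in (8).* Let
$$F=\{-2\Delta^2/a<U\le0\},\qquad G=(Z_\lambda^{(2)}-\mathbb E_QZ_\lambda^{(2)})/\sqrt n .$$
By (7), $\Delta=\lambda^2\sqrt n\,G$ and $2\Delta^2/a\le C_1\lambda^2G^2$.

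Fix a small constant $\vartheta>0$. For an integer $0\le j\le\sqrt n$, apply (6) with $y=(\lambda,\pm\vartheta j/\sqrt n)$:
$$Q(\pm G\ge j,\ Z^{(1)}_\lambda\in I)\le e^{-\vartheta j^2}\,\mathbb E_Q[e^{\pm\vartheta jG}]\;Q_y(Z^{(1)}_\lambda\in I)\le Ce^{-\vartheta j^2/2}\,\frac{1+|I|}{\sqrt n}.$$
Here we used $\log\mathbb E_Qe^{\pm\vartheta jG}\le C\vartheta^2j^2$.

On $F\cap\{j\le|G|<j+1\}$ we have $0\le-U\le C_1\lambda^2(j+1)^2$. This confines $Z_\lambda^{(1)}$ to a fixed interval of length $C_1\lambda(j+1)^2$. Since $\lambda_0$ is small,
$$\mathbb P(F,\ |G|\le\sqrt n)\le\frac{Ce^{k-a}}{\sqrt n}\sum_{j\ge0}(j+1)^2e^{C_1\lambda^2(j+1)^2-\vartheta j^2/2}\le\frac{Ce^{k-a}}{\sqrt n}.$$

Also $|\mathbb E_QZ^{(2)}_\lambda-\mathbb EZ_\lambda^{(2)}|\le Cn\lambda\le n/2$. Chernoff's bound under $\mathbb P$ then gives $\mathbb P(|G|>\sqrt n)\le2e^{-c_1n}$. This too is $O(e^{k-a}/\sqrt n)$, because $a-k\le x^2+C\le c_1n/2+C$ when $c$ is small.

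Thus $\mathbb P(F)\le C\epsilon\,e^k\bar\Phi(x)$. Finally, (H3) and (7) give $k=\gamma x/s+O(\epsilon)$. Combining these facts with (8) and (11) proves the proposition. ∎

## 3. A uniform spectral lemma

Let $(X_j)$ be $(A,\rho)$-ergodic. Let $I_j\in\mathbb R^2$ be increments such that the law of $(X_j,I_j)$ given the past is a fixed kernel evaluated at $X_{j-1}$. Suppose that
$$\mathbb E_y\big[w(X_1)e^{|I_1|/A}\big]\le Aw(y). \tag{12}$$
On the Banach space of complex measurable functions with finite norm $\|\phi\|=\sup|\phi|/w$, define $P_z\phi(y)=\mathbb E_y[e^{z\cdot I_1}\phi(X_1)]$. Then $\nu P_z^n1=\mathbb Ee^{z\cdot(I_1+\dots+I_n)}$.

**Lemma 5.** There are $r,C>0$, depending only on $A,\rho$, and a holomorphic function $\Lambda$ on $\{|z|<r\}\subset\mathbb C^2$, with $\Lambda(0)=0$ and $|\Lambda|\le1$, such that for $|z|<r$ and $n\ge0$:

(i) $\|P_z^n\|\le C|e^{n\Lambda(z)}|$.

(ii) If $z\mapsto\phi_z$ is holomorphic and $\|\phi_z-1\|\le A|z|$, then $\nu P_z^n\phi_z=\exp(n\Lambda(z)+b_n(z))$, where $b_n$ is holomorphic and $|b_n(z)|\le C|z|$.

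(iii) If $\|\phi-1\|\le r$, then $|\Lambda(z)|\le C\|P_z\phi-\phi\|$.

In particular, $I_1+\dots+I_n$ has mean $n\nabla\Lambda(0)+O(1)$ and covariance $n\nabla^2\Lambda(0)+O(1)$.

**Proof.** By (12), $P_z$ is a norm-convergent power series, and $\|P_z-P\|\le C|z|$, for $|z|\le1/(2A)$. Let $\Pi\phi=\pi\phi$ and $\delta=(1-\rho)/3$. The resolvent
$$(\omega-P)^{-1}=\frac{\Pi}{\omega-1}+\sum_{k\ge0}\omega^{-k-1}(P^k-\Pi)$$
is bounded by $C$ on $\{|\omega|\ge\rho+\delta,\ |\omega-1|\ge\delta\}$. For small $z$, a Neumann series shows that the resolvent of $P_z$ exists on this set and differs from that of $P$ by $O(|z|)$.

Integrate $\omega^n(\omega-P_z)^{-1}$ over the two boundary circles. The spectral projection $\Pi_z$ for the circle around $1$ satisfies $\|\Pi_z-\Pi\|\le C|z|$, so it has rank one. We obtain
$$P_z^n=e^{n\Lambda(z)}\Pi_z+N_{z,n},\qquad |e^{\Lambda(z)}-1|<\delta,$$
$$\|N_{z,n}\|\le C(\rho+\delta)^n,\qquad\|N_{z,n}-N_{0,n}\|\le C|z|(\rho+\delta)^n .$$
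All terms are holomorphic in $z$, and $\Lambda$ is the principal logarithm of the eigenvalue. This gives (i).

Since $N_{0,n}1=0$, we get $e^{-n\Lambda(z)}\nu P_z^n\phi_z=1+O(|z|)$. Taking the logarithm gives (ii).

For (iii), use $\pi\Pi_z(P_z\phi-\phi)=(e^{\Lambda(z)}-1)\,\pi\Pi_z\phi$, where $|\pi\Pi_z\phi|\ge1/2$ for small $r$. The last assertion follows from (ii) and Cauchy's estimates. ∎

## 4. Proof of Theorem 1

Constants depend only on $A,\rho$. We enlarge $A$ as needed when applying Lemma 5 and Proposition 4. The hypotheses ensure that $\rho^q\le N^{-2}$, that $\ell$ is large, and that $n\asymp N/\ell$. Put
$$D_j^0=\sqrt\ell\,(M_j-\pi f),\qquad \delta=u\sqrt{v/n},\qquad D_j=D_j^0+\delta=\sqrt\ell\,(M_j-\mu),$$
$$L(\lambda)=\sum_{j=1}^n\log(1+\lambda D_j).$$
By concavity, $\{R(\mu)>x\}=\{\sup_{\lambda\ge0}L(\lambda)>x^2/2\}$. We verify the hypotheses of Proposition 4.

*Block estimates.* Apply Lemma 5 to the scalar increments $f(X_i)-\pi f$. Here $\Lambda'(0)=0$ and $\Lambda''(0)=v\le C$. Since $\mathbb Ew(X_i)\le C$ for all $i$, the lemma applies from the start of any block. It gives
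$$\mathbb ED_j^0=O(\ell^{-1/2}),\qquad\operatorname{Var}D_j^0=v+O(1/\ell). \tag{13}$$

Part (i) gives $\|P_t^\ell\|\le Ce^{C\ell t^2}$ for real $|t|\le r/2$. The same bound holds for $|t|>r/2$, because $\|P_t^\ell\|\le Ce^{2\ell|t|}$. Thus
$$\mathbb E_y\big[w(X_{\ell+q})e^{tD_1^0}\big]\le Ce^{Ct^2}w(y)\qquad\text{for all real }t .$$
Integrating in $t$ against a centered Gaussian law of small variance gives
$$\mathbb E_y\big[w(X_{\ell+q})e^{c(D_1^0)^2}\big]\le Cw(y). \tag{14}$$
In particular, $\mathbb ED_j^4\le C$.

*(H1).* We have $|\delta|\le1$ and $|D_j|\le3\sqrt\ell$. Set $\lambda_0=c_0/\sqrt\ell$, with $c_0\le1/60$ a small constant. Then $|\lambda D_j|\le1/10$ for $\lambda\le2\lambda_0$. Since $-L''(\lambda)=\sum D_j^2/(1+\lambda D_j)^2$, (H1) holds with $J=(10/11)^2\sum D_j^2$.

*(H2).* For $0<\lambda\le2\lambda_0$ we have $Z_\lambda=\sum_j I_j$, where
$$I_j=\Big(\frac{\log(1+\lambda D_j)}\lambda,\ \frac1{\lambda^2}\Big[\log(1+\lambda D_j)-\frac{\lambda D_j}{1+\lambda D_j}\Big]\Big)=\Big(D_j+O(\lambda D_j^2),\ \tfrac12D_j^2+O(\lambda|D_j|^3)\Big).$$
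The skeleton chain $X_{j(\ell+q)}$ is $(A,\rho)$-ergodic, and $|I_j|\le C(1+(D_j^0)^2)$. So (14) implies (12), uniformly in $\lambda,\ell,q$. Lemma 5 supplies the required $K_\lambda$.

The condition on the mean holds with
$$s^2=\sum_j\mathbb ED_j^2=nv\big(1+O(1/\ell+u^2/n)\big).$$

For the variance, (13) gives $\operatorname{Var}I_j^{(1)}=v+O(1/\ell+\lambda)$. Let $\mathcal F_j$ be the history up to time $j(\ell+q)$, and write $w_j=w(X_{j(\ell+q)})$. Because of the gap, $\mathbb E[I_j^{(1)}\mid\mathcal F_{j-1}]$ is within $C\sqrt\ell\rho^qw_{j-1}$ of a constant. As $|I_i^{(1)}|\le C\sqrt\ell$, every covariance between different blocks is $O(\ell\rho^q)$. These covariances sum to $O(n^2\ell/N^2)=O(1/\ell)$. Hence $\operatorname{Var}Z_\lambda^{(1)}\ge nv/2$.

*(H3).* Let $\mathcal E_j=\prod_{i\le j}(1+\lambda D_i)$. Lemma 5(i) and (ii), at $z=(\lambda,0)$, give $\mathbb E[\mathcal E_jw_j]\le C\,\mathbb E\mathcal E_j$. Also $|\mathbb E[D_j^0\mid\mathcal F_{j-1}]|\le C\sqrt\ell\rho^qw_{j-1}$. Therefore
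$$\mathbb E\mathcal E_j/\mathbb E\mathcal E_{j-1}=1+\lambda\delta+O(\lambda\sqrt\ell\rho^q).$$
Summing logarithms,
$$k(\lambda)=n\delta\lambda+O\big(n\delta^2\lambda^2+n\lambda\sqrt\ell\rho^q\big)=n\delta\lambda+O(\lambda).$$
So (H3) holds with $\beta=C$ and $\gamma=n\delta=u\sqrt{nv}$.

*Conclusion.* We have $\lambda_0\sqrt n\asymp\sqrt N/\ell$. Since $|u|x\le A$, we also have $\epsilon\le C((1+x)/\sqrt n+|u|)$. Finally, $\gamma x/s=ux(1+O(1/\ell+u^2/n))$. Proposition 4 gives (2). Taking $u=0$, and then replacing $f$ by $-f$, gives (1). ∎

## 5. Proof of Theorem 2

**Sufficiency.** Suppose $\omega_N=\sqrt N/(x_N\log N)\to\infty$. Choose
$$q=\lceil\omega_N^{1/3}\log N\rceil,\qquad \ell=\lceil\omega_N^{2/3}\log N\rceil .$$
These choices do not involve $A$ or $\rho$. They satisfy $q/\log N\to\infty$, $x_N\ell/\sqrt N\to0$ and $n\ell/N\to1$.

The function $\mu\mapsto\sup_{t\ge0}\sum_j\log(1+t(M_j-\mu))$ is nonincreasing and lower semicontinuous. So $\{\mu:R(\mu)>x_N\}$ is a half-line $(-\infty,\hat\mu_N)$, and this defines $\hat\mu_N$. Applying (2) with $u=(t/x_N)\sqrt{n\ell/N}$, and with $A$ replaced by $\max(A,|t|)$, gives (3).

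**Necessity.** Suppose $x=x_N\ge a\sqrt N/\log N$ along a subsequence, for some $a>0$. We construct two chains that differ by a rarely visited trap.

The state space is $\{+,-\}\cup\{1,2,\dots\}$, and $X_0=+$. Set $f(+)=1$ and $f=-1$ elsewhere. The kernel $P_p$ acts as follows:

* from a sign, jump to the state $H$ with probability $p$, and otherwise choose a uniform sign;
* from $i\ge2$, move to $i-1$;
* from $1$, choose a uniform sign.

Under $P_0$ the observations are independent uniform signs, so $\pi_0f=0$ and $v_0=1$. For the second chain take
$$H=\lceil2\sqrt N/x\rceil,\qquad p=\frac1{H(x\sqrt N-1)} .$$
Then $Np\le\frac12+o(1)$ and $H\le(2/a)\log N+1$. The invariant law $\pi_p$ gives mass $p/(1+pH)$ to each of $1,\dots,H$, and equal mass to the two signs. Hence
$$\pi_pf=-\frac{pH}{1+pH}=-\frac1{x\sqrt N}. \tag{15}$$

*Both chains lie in one fixed class.* Let $\kappa=a/4$, $w(\pm)=1$ and $w(i)=e^{\kappa i}$, and write $\Pi_0\phi=\pi_0\phi$. Directly,
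$$\|P_0^k-\Pi_0\|\le2e^{-\kappa k},\qquad \|P_p-P_0\|\le p(1+e^{\kappa H})=O(N^{-1/2}),\qquad \pi_pw\le1+pHe^{\kappa H}\to1 .$$
Fix $k_0$ with $2e^{-\kappa k_0}\le1/4$. For large $N$ we have $\|P_p^{k_0}-\Pi_0\|\le1/2$. So $P_p^{k_0}$ contracts the seminorm $\|\phi\|_\circ=\inf_{c}\|\phi-c\|$ by a factor $1/2$.

Since $\|\phi-\pi_p\phi\|\le(1+\pi_pw)\|\phi\|_\circ$, the chains are $(A,\rho)$-ergodic with $A,\rho$ depending only on $a$. Their stationary autocovariances are thus bounded by $C\rho^k$, and each converges to the corresponding one for $P_0$. So $v_p\to1$, and both chains belong to a fixed $\mathcal C(A,\rho)$ for large $N$.

*No procedure is tail-exact for both.* Under $P_p$, the first $N$ steps avoid the trap with probability $(1-p)^N\ge e^{-1/2}-o(1)$. Conditionally on this event, the path has its $P_0$ law. By (15) and by (3) for $P_0$ with $t=1$,
$$\mathbb P_p(\hat\mu_N>\pi_pf)\ge(1-p)^N\,\mathbb P_0\Big(\hat\mu_N>-\frac1{x\sqrt N}\Big)\ge\big(e^{1/2}-o(1)\big)\bar\Phi(x).$$
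This contradicts (3) for $P_p$ with $t=0$. ∎

## 6. Proof of Theorem 3

Let $\mathsf P$ be the one-step kernel of the scheme, $p=\lceil1/\eta\rceil$ and $\hat h=h-\pi h$. Throughout, $\eta$ is small, and constants do not depend on $\eta$ or $m$.

### 6.1 Ergodicity and regularity

**Lemma 6.** Let $w(y)=e^{\alpha|y|^2}$, with $\alpha=K_1/(4\|\sigma\|^2)$. Then
$$\mathsf Pw(y)\le w(y)\,e^{\eta(C-c|y|^2)}, \tag{16}$$
and the chain $(\theta_{jp})_{j\ge0}$ is $(A,\rho)$-ergodic with this $w$, where $A,\rho$ do not depend on $\eta$.

**Proof.** Put $\bar y=y+\eta g(y)$. The assumptions give $|\bar y|^2\le(1-K_1\eta)|y|^2+C\eta$. A Gaussian integral gives
$$\mathsf Pw(y)\le(1-K_1\eta/2)^{-d/2}\exp\frac{\alpha|\bar y|^2}{1-K_1\eta/2}.$$
This proves (16). Considering large and bounded $|y|$ separately, we get $\mathsf Pw\le e^{-\eta}w+C\eta$. Hence $\mathsf P^pw\le e^{-1}w+C$.

Let $\theta$ start at $y$, and set $\tilde\theta_k=\theta_k+(1-k/p)(y'-y)$. This path starts at $y'$ and ends at $\tilde\theta_p=\theta_p$. It follows the scheme with an additional predictable displacement of at most $C\eta|y-y'|$ per step. Its relative entropy with respect to the scheme started at $y'$ is therefore at most $Cp\eta|y-y'|^2$. The Bretagnolle–Huber inequality, $1-d_{TV}\ge\frac12e^{-\mathrm{KL}}$, yields
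$$d_{TV}\big(\mathsf P^p(y,\cdot),\mathsf P^p(y',\cdot)\big)\le1-\tfrac12e^{-C|y-y'|^2}.$$

Now apply Harris' theorem as proved by Hairer and Mattingly [11]. By the drift bound and this overlap bound, maximal coupling contracts the distance $1_{y\ne y'}(1+\epsilon w(y)+\epsilon w(y'))$ by a factor $\rho<1$, for a small $\epsilon>0$. Neither $\rho$ nor $\epsilon$ depends on $\eta$. This gives a unique invariant law $\pi_\eta$, with $\pi_\eta w\le C$, and the required geometric convergence. By uniqueness, $\pi_\eta$ is also invariant for $\mathsf P$. ∎

**Lemma 7.** The equation $\mathcal A\varphi=\hat h$ has a solution for which $\nabla\varphi$ and $\nabla^2\varphi$ are bounded and Lipschitz. Moreover, $v>0$.

**Proof.** Let $\mathsf S_t$ be the diffusion semigroup. The drift is Lipschitz and strictly dissipative at large distances. Eberle's reflection coupling theorem [12] therefore gives
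$$\operatorname{Lip}(\mathsf S_tF)\le Ce^{-ct}\operatorname{Lip}(F).$$
So $\varphi=-\int_0^\infty\mathsf S_t\hat h\,dt$ is well defined and Lipschitz, and $\varphi(\mathsf X_t)-\int_0^t\hat h(\mathsf X_s)ds$ is a martingale. By optional stopping, $\varphi$ agrees on each ball with the classical solution of the corresponding Dirichlet problem. Interior Schauder regularity gives $\varphi\in C^3$ and $\mathcal A\varphi=\hat h$.

Differentiating this equation gives
$$(1-\mathcal A)\partial_i\varphi=F_i:=\partial_i\varphi+\partial_ig\cdot\nabla\varphi-\partial_ih .$$
Both $\partial_i\varphi$ and $F_i$ are bounded. By Itô's formula, $\partial_i\varphi=\int_0^\infty e^{-t}\mathsf S_tF_i\,dt$.

The Bismut–Elworthy–Li formula [13] states that, for bounded continuous $F$,
$$\nabla\mathsf S_tF(y)=\frac1t\,\mathbb E\Big[F(\mathsf X^y_t)\int_0^t(\sigma^{-1}\nabla\mathsf X_s^y)^{\mathsf T}dB_s\Big].$$
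For $s\le1$, Gronwall's lemma shows that $\nabla\mathsf X_s^y$ is bounded and Lipschitz in $y$, with deterministic constants. Using the semigroup property for $t>1$, we obtain
$$\|\nabla\mathsf S_tF\|_\infty\le\frac{C\|F\|_\infty}{\sqrt{t\wedge1}},\qquad \operatorname{Lip}(\nabla\mathsf S_tF)\le\frac{C(\|F\|_\infty+\operatorname{Lip}F)}{\sqrt{t\wedge1}} .$$
The first bound shows that $\nabla^2\varphi$ is bounded, so $F_i$ is Lipschitz. The second then shows that $\nabla^2\varphi$ is Lipschitz.

Finally, $\pi$ has full support. So $v=0$ would force $\varphi$, and hence $h$, to be constant. ∎

### 6.2 An approximate eigenfunction

Put
$$S=\eta\sum_{k<m}\hat h(\theta_k),\qquad Y=\eta\sum_{k<m}|\zeta(\theta_k)|^2,\qquad G_z\phi=e^{\eta(z_1\hat h+z_2|\zeta|^2)}\,\mathsf P\phi .$$
Since $|\hat h|+|\zeta|^2\le C(1+|y|)$, iterating (16) gives
$$\mathbb E_y\Big[w(\theta_j)\exp\Big(\eta\sum_{k<j}\big(|\hat h|+|\zeta|^2\big)(\theta_k)\Big)\Big]\le e^{C\eta j}w(y).$$
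Thus $\|G_z^j\|\le C$ for $j\le p$ and $|z|\le1$, and Lemma 5 applies to $P_z=G_z^p$.

Write $m=np+p'$ with $0\le p'<p$. Lemma 5(ii), with $\phi_z=G_z^{p'}1$, gives
$$\mathbb Ee^{z_1S+z_2Y}=e^{n\Lambda(z)+b_n(z)},\qquad |b_n(z)|\le C|z|. \tag{17}$$
Moreover, $\nabla\Lambda(0)=p\eta\,(\pi_\eta\hat h,\ \pi_\eta|\zeta|^2)$.

**Lemma 8.** The function $\kappa(\lambda)=\Lambda(\lambda,-\lambda^2/2)$ satisfies $|\kappa|\le C\eta$ on a complex disc around $0$ whose radius does not depend on $\eta$.

**Proof.** Let $\theta_0=y$, $\xi=\xi_1$ and $\mathcal A_0=\frac12\operatorname{tr}(\sigma\sigma^{\mathsf T}\nabla^2)$. Define
$$\mathcal R=\varphi(\theta_1)-\varphi(y)-\nabla\varphi(y)\cdot(\theta_1-y)-\eta\mathcal A_0\varphi(y).$$
The Poisson equation gives
$$\eta\hat h(y)-\varphi(\theta_1)+\varphi(y)=\sqrt\eta\,\zeta(y)\cdot\xi-\mathcal R. \tag{18}$$

Write $O_*(\cdot)$ for a bound that allows an extra factor $e^{C(|y|+|\xi|)}$, or $e^{C|y|}$ after taking expectations. By Lemma 7, $|\mathcal R|\le C(1+|y|+|\xi|)$ and
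$$\mathcal R=\eta\big\{\tfrac12\nabla^2\varphi(y)[\sigma\xi,\sigma\xi]-\mathcal A_0\varphi(y)\big\}+O_*(\eta^{3/2}).$$
The leading term is even in $\xi$. Hence $\mathcal R=O_*(\eta)$ and $\mathbb E[\xi\mathcal R]=O_*(\eta^{3/2})$.

We also need $\mathbb E\mathcal R=O_*(\eta^2)$, which we prove without fourth derivatives of $\varphi$. The function $F=\mathcal A_0\varphi$ equals $\hat h-g\cdot\nabla\varphi$, so
$$|\nabla F(y+y')-\nabla F(y)|\le C(1+|y|)|y'| .$$
With $\bar y=y+\eta g(y)$, this gives $\mathbb EF(\bar y+\sigma B_t)-F(y)=O_*(\eta)$ for $t\le\eta$. By Itô's formula,
$$\mathbb E\mathcal R=\big[\varphi(\bar y)-\varphi(y)-\eta\nabla\varphi(y)\cdot g(y)\big]+\int_0^\eta\big[\mathbb EF(\bar y+\sigma B_t)-F(y)\big]dt=O_*(\eta^2).$$

For complex $|\lambda|\le1/2$, let $\mathcal E=\exp(\lambda\sqrt\eta\,\zeta(y)\cdot\xi-\lambda^2\eta|\zeta(y)|^2/2)$. Then
$$\mathbb E\mathcal E=1,\qquad \mathcal E=1+\lambda\sqrt\eta\,\zeta(y)\cdot\xi+O_*(\eta),\qquad e^{-\lambda\mathcal R}=1-\lambda\mathcal R+O_*(\eta^2).$$
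The estimates on $\mathcal R$ now yield $\mathbb E[\mathcal Ee^{-\lambda\mathcal R}]=1+O_*(\eta^2)$.

Take $z=(\lambda,-\lambda^2/2)$ and $\phi=e^{-\lambda\varphi}$. By (18), $G_z\phi(y)=\phi(y)\,\mathbb E[\mathcal Ee^{-\lambda\mathcal R}]$. Since $e^{C|y|}\le C'w(y)$, we get $\|G_z\phi-\phi\|\le C\eta^2$. Telescoping over $p$ steps gives $\|P_z\phi-\phi\|\le C\eta$. As $\|\phi-1\|\le C|\lambda|$, Lemma 5(iii) completes the proof. ∎

### 6.3 Proof of (a)

By Lemma 8 and Cauchy's estimates,
$$\kappa'(0)=O(\eta),\qquad\kappa''(0)=O(\eta),\qquad\kappa(\lambda)=\kappa'(0)\lambda+O(\eta\lambda^2).$$
Since $\kappa'(0)=p\eta\,\pi_\eta\hat h$, the first estimate gives $|\pi_\eta h-\pi h|\le C\eta$.

This argument applies to every observable with a bounded Lipschitz gradient, and in particular to $|\zeta|^2$. Thus $\pi_\eta|\zeta|^2=v+O(\eta)$. Since $\kappa''(0)=\partial_1^2\Lambda(0)-\partial_2\Lambda(0)$, we obtain
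$$\partial_1^2\Lambda(0)=v+O(\eta). \tag{19}$$

Apply Proposition 4 to
$$L(\lambda)=\lambda\big(S+T(\pi h-\mu)\big)-\lambda^2Y/2 ,$$
for which $\{\sup L>x^2/2\}=\{W(\mu)>x\}$. The assumption $\varepsilon\le c$ ensures that $T$ is large, $n\asymp T$ and $|\pi h-\mu|\le C$.

Hypothesis (H1) holds with $J=Y$. For (H2), note that
$$Z_\lambda=\big(S+T(\pi h-\mu)-\lambda Y/2,\ Y/2\big).$$
Formula (17) supplies $K_\lambda$. Together with (19), it gives $\operatorname{Var}S\ge nv/2$ and $\operatorname{Var}Y\le Cn$. So (H2) holds with a fixed $A$ for all $\lambda$ below a fixed constant, with
$$s^2=\mathbb EY=vT\big(1+O(\eta+1/T)\big).$$

For (H3), put $\gamma=T(\pi_\eta h-\mu)=u\sqrt{vT}$. By (17),
$$k(\lambda)=\lambda T(\pi h-\mu)+n\kappa(\lambda)+O(\lambda)=\gamma\lambda+O(\lambda+\eta T\lambda^2).$$
Choose $\lambda_0=C_*(1+x)/\sqrt n$, where $C_*$ is the reciprocal of the constant $c(A)$ in Proposition 4. This $\lambda_0$ is small when $\varepsilon$ is small. Then (H3) holds with $\beta=C(1+\eta\sqrt T(1+x))$.

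Using $|u|x\le1$, we get $\epsilon\le C\varepsilon$ and $\gamma x/s=ux+O(\varepsilon)$. This proves (4).

For $m=\eta^{-2}$ and $\mu=\pi h$, we have $T=1/\eta$ and $u=O(\sqrt\eta)$. So (4), applied to $h$ and to $-h$, gives (5). The Berry–Esseen bound follows from (5) for $|y|\le c\eta^{-1/2}$, and from monotonicity for larger $|y|$. ∎

### 6.4 Proof of (b)

Take $d=1$, $g(y)=-Ky$, $\sigma=\sqrt K$ and $h=-\cos$, with a stationary start and $m=\eta^{-2}$. The constant $K\ge1$ is chosen below.

The chain and the statistic $W(\pi h)$ coincide with those of the base model $g(y)=-y$, $\sigma=1$, run with step $\eta'=K\eta$ for time $T'=K/\eta$. We apply (4) to the base model, so its constants do not depend on $K$.

In that model $\pi=N(0,1/2)$ and $\pi_{\eta'}=N(0,1/(2-\eta'))$. Hence
$$\pi_{\eta'}h-\pi h=e^{-1/4}-e^{-1/(4-2\eta')}\sim e^{-1/4}\eta'/8 .$$
So $u\sim c_1K^{3/2}\sqrt\eta$ as $\eta\to0$, with an absolute constant $c_1>0$. For $x\ge1$ and small $\eta$, the error parameter in (4) satisfies
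$$\frac{\varepsilon}{ux}\le C\Big(\frac1{K^2}+x\sqrt\eta+\frac1x\Big).$$

Choose $K$ and $x_0$ large, and then $a_0$ small. For $x_0\le x\le a_0\eta^{-1/2}$ we then have $ux\le1$ and $\varepsilon\le c$, and the term $O(\varepsilon)$ in (4) is at most $ux/4$ in absolute value. The tail ratio is therefore at least
$$(1+ux)(1-ux/4)\ge1+ux/2 .$$
This proves (b). ∎

### 6.5 Proof of (c)

Consider the chain of segments $X_i=(\theta_{ip},\dots,\theta_{(i+1)p-1})$. Let $f$ be the average of $h$ over a segment, and take as weight the function $w$ of the last coordinate.

If $|\phi|$ is at most this weight, then $\tilde\phi(y)=\mathbb E_y\phi(\theta_1,\dots,\theta_p)$ satisfies $|\tilde\phi|\le Cw$. For $k\ge1$,
$$\mathbb E[\phi(X_k)\mid X_0]=\mathsf P^{(k-1)p}\tilde\phi(\theta_{p-1}).$$
By Lemma 6, the segment chain is $(A,\rho)$-ergodic uniformly in $\eta$. By (19), its asymptotic variance is $\partial_1^2\Lambda(0)/(p\eta)^2=v+O(\eta)$. So it lies in a fixed class $\mathcal C(A,\rho)$, and its stationary mean is $\pi_\eta h$.

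Apply (2) with $\mu=\pi h$. Here $N\asymp T$ and, by (a), $u=O(\eta\sqrt T)$. This gives (c) for the upper tail, and replacing $h$ by $-h$ gives the lower tail. ∎
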